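\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\title{Identification of vortices in quantum fluids from the phase alone:\\ high-order algorithms on meshes that do not resolve the core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present an algorithm that identifies quantized vortices from the phase of a wave function at the vertices of an arbitrary simplicial mesh of size $h$. The density is not used, and the mesh need not resolve the healing length $\xi$. For any $k\ge3$, and for a class of phases containing Biot--Savart filaments and vortices on a Thomas--Fermi background, we prove that the reconstructed lines have the correct knot and link type. The errors are $O(h^k)$ for position and length, $O(h^{k-1})$ for the tangent and $O(h^{k-2})$ for the curvature, with constants independent of $\xi$. These rates are optimal on the class. By contrast, P1 finite elements, and all linear reconstructions with a fixed stencil, are at best of first order uniformly in $\xi$. The cost remains linear in the size of the mesh. The estimates are stable under phase errors, which we bound for Gross--Pitaevskii solutions whose cores are close to the standard profile. The results are analytical, and no computations are reported.
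\end{abstract}

\noindent{\bf Method summary}\\
{\em Nature of problem:} Recovery of singly quantized vortices in 2D or 3D from nodal data, when the core is about as wide as a mesh cell, or narrower.\\
{\em Solution method:} Detection by discrete circulation, an $8\times8$ eigenproblem for the local axis, and $k-1$ linear least-squares corrections of a phase model with a logarithmic term.\\
{\em Running time:} One pass over the mesh, plus a bounded amount of work per length $h$ of vortex line.

\section{Introduction}

In superfluid helium and in Bose--Einstein condensates (BEC), vorticity is carried by thin lines of quantized circulation. In the Gross--Pitaevskii (GP) model these lines are the zeros of a complex wave function $u$, whose modulus recovers its bulk value within a few healing lengths $\xi$. Studies of quantum turbulence rely on the length, curvature and topology of the lines, which have to be extracted from values on a mesh. Usually $\xi$ is much smaller than the radius of curvature of a line and than its distance to the others. The mesh size $h$ is then taken as large as the core permits.

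Existing methods mostly approximate $u$ or its density. \citet{Kalt} compute the zeros of the P1 interpolant on mesh faces, join them by the graph method of \citet{Liu}, and smooth the resulting polygons. A related approach for superconductors is due to \citet{Phillips}. The P1 method is very fast and accepts unstructured meshes, but has limited precision. \citet{Villois} apply Newton's method to the Fourier series of $u$, and \citet{Caliari} accelerate the evaluation of such series. Their precision rests on the series resolving the core. \citet{Sakaki} use the Hessian of the density.

Rigorous results are fewer. \citet{BW} prove that piecewise-linear zero sets are topologically correct, with a second-order error, on sufficiently fine and well-shaped meshes. Their conditions involve derivatives of $u$, which blow up as $\xi\to0$. \citet{Roman} constructs polyhedral vortex lines on grids coarser than $\xi$, but uses the whole field and obtains estimates in weak norms. When $h$ is comparable to $\xi$ or larger, the P1 error is in fact of order $h$, and raising the degree of the elements does not change this order (Proposition~\ref{prop:linear}). The vortex knot test of \citet{Kalt}, with $h=2\xi$, lies in this regime.

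The advantage of the present method is that its order does not depend on the core. The length $\xi$ governs the modulus of $u$, whereas the phase of a thin vortex is described by functions that vary on the macroscopic scale. We fit these functions directly. Theorem~\ref{thm:main} gives the correct link type and a position error $O(h^k)$ for any $k\ge3$, uniformly in $\xi$, together with convergent tangents, curvatures and lengths. The cost has the same order as that of the P1 method, and no shape regularity of the mesh is required. For GP solutions of finite core size, under stated bounds on the core, the position error is $O(h^k+\xi h)$ up to logarithms (Corollary~\ref{cor:GP}).

Several ingredients have a history. Linear equations for recovering a signal from a phase go back to \citet{Hayes}. Locating a singularity inside a cell by fitting a singular model is the idea of subcell resolution \citep{Harten,Lipman}. Zero--pole models of direction fields are used for fingerprints \citep{Sherlock}. The leading logarithmic term in the phase of a vortex is well known \citep{Sheehy,Binysh}. Our detection step is the circulation test used by \citet{Kalt}, and our last step uses the standard linear homotopy, as in \citet{BW}. To our knowledge, the algorithm and its uniform error bounds are new.

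Section~\ref{sec:model} describes the phase of a thin vortex. Section~\ref{sec:3D} presents the 3D algorithm and its analysis, and Sect.~\ref{sec:2D} the 2D version. Section~\ref{sec:ex} contains analytical benchmarks and lower bounds. Inputs and outputs are listed in Sect.~\ref{sec:desc}, and Sect.~\ref{sec:concl} summarizes the results and their limits.

\section{The Gross--Pitaevskii model and quantized vortices}\label{sec:model}

\subsection{The Gross--Pitaevskii equation}

With the macroscopic length as unit, the GP equation for a uniform fluid reads
\begin{equation}\label{eq:GP}
i\partial_tu=-\tfrac12\Delta u+\frac1{2\xi^2}(|u|^2-1)u .
\end{equation}
We write $n=|u|^2$ for the density, $\nu=u/|u|$ for the phase factor and $V=\im(\bar\nu\nabla\nu)$ for the velocity. Equation~\eqref{eq:GP} implies
\begin{equation}\label{eq:cont}
\partial_tn+\dv(nV)=0 .
\end{equation}
The straight vortex is $u=f(r/\xi)e^{i\theta}$ in polar coordinates. Its profile satisfies $f(0)=0$ and $0\le1-f(t)^2\le C(1+t)^{-2}$ \citep{Herve}.

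\subsection{The phase of a thin vortex}

Let $\Omega$ be a bounded polyhedral domain or the periodic unit box. It is covered by a conforming mesh of $N$ tetrahedra of diameter at most $h$, with vertices $x_j$. The data are unit complex numbers $\nu_j$, normally $u(x_j)/|u(x_j)|$. Any value may be used where $u(x_j)=0$.

Identifying $\mathbb C$ with $\mathbb R^2$, we denote by $\sigma(Dw)$ the smaller singular value of the $2\times3$ matrix $Dw$, and by $(Dw)^+$ its pseudo-inverse. Fix $k\ge3$ and $M\ge1$. We make two hypotheses.

\medskip\noindent{\bf (H1)} The functions $w:\overline\Omega\to\mathbb C$ and $A:\overline\Omega\to\mathbb R$ have all derivatives of order $0$ to $k$ continuous and bounded by $M$. The set $\Gamma=\{w=0\}$ is nonempty and at distance at least $1/M$ from $\partial\Omega$. With $r=\operatorname{dist}(\cdot,\Gamma)$,
\[
|w|\ge r/M\ \text{ in }\Omega,\qquad \sigma(Dw)\ge1/M\ \text{ and }\ A=0\ \text{ on }\Gamma .
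\]
The associated phase is
\begin{equation}\label{eq:S}
S=\arg w+A\log|w| .
\end{equation}

\noindent{\bf (H2)} For a length $\mu\ge0$, at every vertex off $\Gamma$,
\[
\min\{r(x_j),h\}\,\big|\nu_j-e^{iS(x_j)}\big|\le\mu .
\]

The vortex lines are the components of $\Gamma$. Nothing is assumed about $|u|$: every field $u=\rho e^{iS}$ with $\rho>0$ off $\Gamma$ satisfies (H2) with $\mu=0$.

A $C^k$ wave function with nondegenerate interior zeros satisfies the hypotheses with $w=u$, $A=0$ and $\mu=0$, but $M$ then grows as $\xi\to0$. The next two subsections provide choices of $w$ and $A$ that do not depend on $\xi$.

\subsection{The thin-core limit}

When $\xi\to0$, the velocity around the lines solves an equation of the form
\begin{equation}\label{eq:hydro}
\dv V+b\cdot V=F
\end{equation}
with smooth $b$ and $F$. The Biot--Savart field has $b=0$ and $F=0$. For a stationary BEC with Thomas--Fermi density $n_{\rm TF}>0$, rotating with angular velocity $\omega$, one has $b=\nabla\log n_{\rm TF}$ and $F=b\cdot(\omega\times x)$. Curvature of the line and gradients of the density both produce logarithms in the phase. The single function $A$ accounts for them to all orders.

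\begin{proposition}\label{prop:hydro}
Let $\Gamma\subset\Omega$ be a finite union of disjoint smooth closed curves. Let $\nu$ be a smooth unit complex field on $\overline\Omega\setminus\Gamma$, with winding number $\pm1$ around each curve. Suppose that $V=\im(\bar\nu\nabla\nu)$ is integrable and satisfies \eqref{eq:hydro} in the sense of distributions near $\Gamma$. Then, for every $k$, there are $w$, $A$ and $M$ satisfying (H1) such that $\nu=e^{iS}$.
\end{proposition}

\begin{proof}
Near a point of $\Gamma$, use the arc length $s$ and normal coordinates $y=(r\cos\theta,r\sin\theta)$ in a parallel frame, oriented so that the winding number is $+1$. The metric is $dy^2+J^2ds^2$, with $J$ smooth and positive. Hence
\[
\mathcal L:=\Delta+b\cdot\nabla=\Delta_y+\mathcal R ,
\]
where $\mathcal R$ is a combination of $\partial_{y_1},\partial_{y_2},\partial_s,\partial_s^2$ with smooth coefficients.

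Let $P_m,P'_m$ stand for polynomials in $y$, homogeneous of degree $m$, with coefficients smooth in $s$, and let $P_{-1}=0$. Put
\[
\mathcal E_m=\{P_m\log r+P_{m+2}/r^2\},\qquad \mathcal F_m=\{P_m\log r+P'_m\}.
\]
For $m\ge-1$, the operator $\Delta_y$ maps $\mathcal F_{m+2}$ onto $\mathcal E_m$. Indeed,
\[
\Delta_y(P_{m+2}\log r)=(\Delta_yP_{m+2})\log r+2(m+2)P_{m+2}/r^2 ,
\]
and $\Delta_y$ is onto on polynomials, so the logarithmic part of the target can be matched. What remains has the form $Y/r^2+P_m$, with $Y$ harmonic of degree $m+2$. The first term equals $\Delta_y(Y\log r)/(2m+4)$, and the second is the Laplacian of a polynomial.

We construct $S_m\in\mathcal F_m$ such that $\mathcal L(\theta+S_1+\dots+S_m)-F$ is a finite sum of smooth functions times elements of $\mathcal E_l$, $l\ge m-1$. This holds for $m=0$, since $\nabla_y\theta\in\mathcal E_{-1}$. Given it for $m$, freeze the smooth factors at $y=0$. As $y_i\mathcal E_l\subset\mathcal E_{l+1}$, the residual is one element of $\mathcal E_{m-1}$ plus terms with $l\ge m$. Choose $S_{m+1}$ so that $\Delta_yS_{m+1}$ cancels that element. The new term $\mathcal RS_{m+1}$ involves only $l\ge m$.

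For $m=k+2$, the derivatives of the residual up to order $k$ are $O(r|\log r|)$, so the residual is $C^k$ across $\Gamma$. The equation for $\theta+\sum S_m$ also holds in distributions, because $\nabla\theta$ is tangent to the tubes $r=\text{const}$ and $\nabla S_m=O(|\log r|)$.

The function $Z=\arg\nu-\theta-\sum S_m$ is single valued and has an integrable gradient. It belongs to $W^{1,1}$ across $\Gamma$, since almost every line of a given direction misses $\Gamma$. As $\mathcal LZ\in C^k$, elliptic regularity gives $Z\in C^k$. Thus, locally,
\[
\nu=e^{i(\theta+A_i\log r+B_i)},\qquad A_i,B_i\in C^k,\qquad A_i=0\text{ on }\Gamma .
\]

A change of normal frame alters $\theta$ by a smooth function of $s$, so we may now use one frame along each curve. On overlaps, $(A_i-A_l)\log r$ differs from $B_l-B_i$ by a locally constant function, and is therefore $C^k$. Join the $A_i$ by a partition of unity into a function $A$ supported near $\Gamma$. Then $\nu e^{-i\theta-iA\log r}$ is $C^k$ across $\Gamma$. Finally, take $\varrho$ smooth and positive off $\Gamma$ and equal to $r$ near $\Gamma$, and set $w=\varrho\,\nu\,e^{-iA\log\varrho}$. Near $\Gamma$, this is $y_1+iy_2$ times a $C^k$ function of modulus one, so (H1) holds.
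\end{proof}

\subsection{Vortices of finite core size}

For a GP solution, \eqref{eq:cont} controls the distance to a thin-core phase. Below, $\theta$ is the polar angle in a fixed tubular neighbourhood of $\Gamma$, oriented by the circulation.

\begin{proposition}\label{prop:GP}
Let $\Omega$ be the periodic box, $\Gamma$ as in Proposition~\ref{prop:hydro}, and $F$ smooth. Let $u$ be a smooth solution of \eqref{eq:GP}, with $\xi\le1$. Suppose that at some time its zero set is $\Gamma$, with winding numbers $\pm1$, and that for some $K,\Lambda\ge1$,
\begin{equation}\label{eq:core}
\begin{gathered}
|V|\le K/r,\qquad |V-\nabla\theta|\le\Lambda\ \text{ in the tube},\\
|n-f(r/\xi)^2|\le\Lambda\xi,\qquad |\partial_tn-F|\le\frac{\Lambda\xi^2}{(\xi+r)^3}.
\end{gathered}
\end{equation}
Then, for $h\le1/2$, hypotheses (H1) and (H2) hold with $\mu=C\Lambda\,\xi h\log(1/h)$. The constants $M$ and $C$ depend only on $k,\Gamma,F,K$.
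\end{proposition}

\begin{proof}
Put $n_0=f(r/\xi)^2$, and let $\chi(r)$ be a cutoff supported in the tube and equal to one near $\Gamma$. Since $\nabla r\cdot\nabla\theta=0$, Eq.~\eqref{eq:cont} gives, in distributions,
\[
\dv V=\dv G+g-F,
\]
where
\[
G=(n_0-n)V+(1-n_0)(V-\chi\nabla\theta),\qquad g=\chi(1-n_0)\Delta\theta-(\partial_tn-F).
\]
From \eqref{eq:core} and $|\Delta\theta|\le C/r$ we obtain
\[
|G|\le\frac{C\Lambda\xi}{r},\qquad |g|\le\frac{C\Lambda\xi^2}{r(\xi+r)^2}.
\]

Let $\Pi$ be the convolution of $\dv G+g$ with the periodic Green function of $\Delta$. This kernel is $O(|x|^{-1})$ and its gradient is $O(|x|^{-2})$. Away from $\Gamma$, this gives $|\Pi|\le C\Lambda\xi$. At a point near $\Gamma$ with normal coordinate $y_0$, integration along the tube gives
\[
|\Pi|\le C\Lambda\xi+C\Lambda\int_{|y|<1}\left(\frac{\xi}{|y|\,|y-y_0|}+\frac{\xi^2\big(1+\big|\log|y-y_0|\big|\big)}{|y|(\xi+|y|)^2}\right)dy .
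\]
The first term integrates to at most $C\xi(1+|\log r|)$, where $r=|y_0|$. So does the second. Its weight $\xi^2|y|^{-1}(\xi+|y|)^{-2}$ has integral at most $2\pi\xi$, and is at most $C\xi/r^2$ on the disc $|y-y_0|<r/2$. Hence
\[
\min\{r,h\}\,|\Pi|\le C\Lambda\,\xi h\log(1/h).
\]

The field $\nu_1=\nu e^{-i\Pi}$ has velocity $V_1=V-\nabla\Pi$. This velocity is integrable, because $G\in L^p$ for $1<p<2$ and $g\in L^1$. It satisfies $\dv V_1=\langle F\rangle-F$, where $\langle F\rangle$ is the mean of $F$. Thus $\nu_1$ is smooth off $\Gamma$, and Proposition~\ref{prop:hydro} applies to it. Since $|\nu-\nu_1|\le|\Pi|$, (H2) follows.

It remains to see that $M$ does not depend on $u$. Two fields $V_1$ with the same winding numbers differ by a field free of curl and divergence, hence by a constant vector. This vector lies in $2\pi\mathbb Z^3$. It is bounded by $CK$, because $\nabla\Pi$ has zero mean. Up to a constant phase, only finitely many fields $\nu_1$ can therefore occur.
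\end{proof}

The bounds \eqref{eq:core} have the sizes of those for a straight vortex moving with bounded speed. For curved filaments, formal asymptotics suggest that they hold with $\Lambda$ of order $\log(1/\xi)$. We use them as hypotheses and do not prove that the GP flow propagates them; see \citet{delPino} for recent work on GP filaments.

\section{Vortex identification in 3D}\label{sec:3D}

\subsection{The algorithm}

The parameters are the order $k$ and a window size $H=Rh$, with $R$ fixed. We first retain one vertex in each occupied cube of a Cartesian grid of side between $h/2$ and $h$. The retained vertices are called nodes.

\begin{enumerate}
\item {\em Detection.} Give each mesh edge the increment $\Arg(\nu_j/\nu_i)$ for one orientation, and its opposite for the other. Mark the faces around which the increments have a nonzero sum. Among the barycenters of marked faces, choose a maximal set of {\em centers} at mutual distance at least $H/10$.

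\item {\em Local axis.} For each center $a$, put $X=(x-a)/H$ and consider the nodes with $|X_j|\le1$. Among affine maps $L:\mathbb R^3\to\mathbb C$ whose eight real coefficients form a unit vector, minimize
\[
\sum_j\big(\im\bar\nu_jL(X_j)\big)^2 .
\]
Multiply $L$ by a real number so that $\|DL\|=1$ and $\sum_j\re\bar\nu_jL(X_j)>0$. Define the coordinates $\zeta=L(X)$ and $z=\tau\cdot X$, where $\tau$ is the unit vector along $\nabla\re L\times\nabla\im L$.

\item {\em Phase fit.} Use only the nodes in $\mathcal D=\{|X|\le1,\ |\zeta|\ge1/4\}$. The unknown $p=(q,\alpha,\beta)$ consists of a complex polynomial $q(\bar\zeta,z)$ and two real polynomials $\alpha(X)$, $\beta(X)$, all of degree less than $k$. The model and its linearization at $p=0$ are
\begin{align}
\Theta(p)&=\im\log(1+q/\zeta)+\alpha\log|\zeta+q|+\beta,\label{eq:Theta}\\
Tp&=\im(q/\zeta)+\alpha\log|\zeta|+\beta .\label{eq:T}
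\end{align}
Evaluate both at the nodes, and let $T^+$ be the least-squares inverse of $T$. With $d_j=\Arg(\nu_j/L(X_j))$ and $p^0=0$, perform $k-1$ steps of
\begin{equation}\label{eq:iter}
p^{m+1}=p^m+T^+\big(d-\Theta(p^m)\big).
\end{equation}
With the final $q$, set $Q_a(x)=H\big(\zeta+q(\bar\zeta,z)\big)$.

\item {\em Assembly.} Fix a smooth $\varphi\ge0$, supported in $|X|<1$ and positive for $|X|\le1/2$. Let $U$ be the union of the open balls $B(a,H/2)$, and define
\[
v(x)=\sum_a\varphi\Big(\frac{x-a}{H}\Big)Q_a(x),\qquad \Gamma_h=\{x\in U:v(x)=0\}.
\]
\end{enumerate}

In operation counts, an elementary function, an integer part and an eigenvector of a symmetric $8\times8$ matrix each have unit cost.

\begin{theorem}\label{thm:main}
There is $R_0=R_0(k,M)$ with the following property. For each $R\ge R_0$ there are $c,C>0$, depending only on $k,M,R$, such that if (H1) and (H2) hold with $h\le c$ and $\mu\le ch$, then the algorithm is well defined and $\Gamma_h$ is a finite union of disjoint smooth closed curves. Moreover, with
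\[
E=h^k+\mu ,
\]
the following statements hold.
\begin{enumerate}
\item[(i)] An ambient isotopy $\Phi_t$ of $\Omega$ carries $\Gamma$ onto $\Gamma_h$ and preserves the orientation given by the circulation.
\item[(ii)] For $x\in\Gamma$ and $y=\Phi_1(x)$, the positions, unit tangents and curvature vectors satisfy
\[
|y-x|\le CE,\qquad|\tau_h(y)-\tau(x)|\le CE/h,\qquad|\kappa_h(y)-\kappa(x)|\le CE/h^2 .
\]
\item[(iii)] The lengths $\ell$ and $\ell_h$ of corresponding lines satisfy
\[
|\log(\ell_h/\ell)|\le C(E+E^2/h^2).
\]
\item[(iv)] For a given $\Omega$, the function $v$ is constructed in $O(N)$ operations, and each evaluation costs $O(1)$.
\end{enumerate}
\end{theorem}

By Proposition~\ref{prop:hydro}, the theorem applies with $\mu=0$ to thin-core phases, whatever the density. Combined with Proposition~\ref{prop:GP}, it gives the following.

\begin{corollary}\label{cor:GP}
Under the hypotheses of Proposition~\ref{prop:GP}, suppose that $h$ and $\Lambda\xi\log(1/h)$ are below a constant independent of $\xi$ and $\Lambda$. Then $\Gamma_h$ is ambient isotopic to the vortex set of $u$, with position error at most
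\[
C\big(h^k+\Lambda\,\xi h\log(1/h)\big).
\]
\end{corollary}

Up to $\Lambda$ and logarithms, the error is thus $O(\xi^2)$ when $h$ is of order $\xi$. On the much coarser mesh $h=\xi^{1/(k-1)}$, it is $O(\xi^{k/(k-1)})$, which is still smaller than the core, and the curvature error is $O(\xi^{(k-2)/(k-1)})$.

The next four subsections prove Theorem~\ref{thm:main}. Constants are chosen in the order $C_0$, then $R$, then $C$, and finally $c$. We put
\[
\eps=H\log(1/H)+\mu/H ,
\]
which is as small as needed once $c$ is small.

\subsection{Vortex localization}

\begin{lemma}\label{lem:detect}
There is $C_0=C_0(M)\ge1$ such that the barycenter of every marked face is within $C_0h$ of $\Gamma$, and every point of $\Gamma$ is within $C_0h$ of such a barycenter.
\end{lemma}

\begin{proof}
By (H1) and \eqref{eq:S}, $|\nabla S|\le C_1/r$ for some $C_1=C_1(M)\ge1$. Call a tetrahedron {\em far} if its distance to $\Gamma$ is at least $10C_1h$. On a far tetrahedron, $S$ varies by at most $1/10$, and the data errors are at most $\mu/h\le1/10$. Each edge increment is then the increment of $S$ plus the difference of the angular errors at the two ends. In particular, no face of a far tetrahedron is marked.

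Let $x\in\Gamma$, and consider the circle of radius $t=24M^2C_1h$ about $x$ in the normal plane. For small $h$, Taylor's formula shows that $|w|\ge t/(2M)$ on this circle and that $w$ has winding number $\pm1$ along it. Thus $r\ge12C_1h$ on the circle, and all tetrahedra meeting it are far.

Within the union of these tetrahedra, the circle is homotopic to a loop of edges. The increments along this loop sum to $\pm2\pi$, because the errors cancel and $A\log|w|$ is single valued. The loop bounds an integer chain of faces of the tetrahedra that meet the disc spanned by the circle. One of these faces must be marked. We may take $C_0=25M^2C_1$.
\end{proof}

We require $R\ge100M^2C_0$. Each center is then within $H/100$ of $\Gamma$, and $U$ contains all points with $r\le H/4$.

Each window contains $O(R^3)$ nodes, and every point with $|X|\le9/10$ is within $3/R$ of one of them. This gives a {\em sampling principle}. Suppose that the functions of a family each exceed $c_*>0$ in modulus at some such point, and are $C_*$-Lipschitz within distance $1/10$ of that point. If $R\ge6C_*/c_*$, each exceeds $c_*/2$ at some node. We use this twice, with $c_*$ and $C_*$ depending only on $k$ and $M$. These requirements fix $R_0$.

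\subsection{Estimation of the local axis}

Fix a center $a$ and let $W(X)=w(a)/H+Dw(a)X$. For small $h$,
\[
\|DW\|\le M,\qquad\sigma(DW)\ge\frac1{2M},\qquad|W(0)|\le\frac{MC_0}{R}.
\]

\begin{lemma}\label{lem:axis}
The coefficients of $L-\lambda W$ are $O(\eps)$, where $\lambda=1/\|DW\|$. In particular, $L$ belongs to the compact set
\[
\mathfrak L=\{\|DL\|=1,\ \sigma(DL)\ge1/(4M^2),\ |L(0)|\le1/10\}.
\]
\end{lemma}

\begin{proof}
In the window we have $r\le2H$, $r/M\le|w|\le Mr$ and $|A|\le Mr$. With $t_j=|w(x_j)|/H$, Taylor's formula and (H2) give
\[
|W(X_j)-t_j\nu_j|\le CH+t_j\Big(\big|A\log|w|\big|+\frac{\mu}{\min\{r,h\}}\Big)\le C\eps .
\]
The last bound also holds at nodes on $\Gamma$, where $t_j=0$.

Consider the minimizer $L$ before rescaling. Comparison with the normalized $W$ shows that $|\im\bar\nu_jL(X_j)|\le C\eps$ at all nodes. Hence $\im(\overline WL)=O(\eps)$ at all nodes. This function is a quadratic polynomial, so by the sampling principle its coefficients are $O(\eps)$.

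Use $W$ and a unit coordinate $z'$ along the kernel of $DW$ as affine coordinates. This change of variables and its inverse are bounded. Writing $L=l_0+l_1W+l_2\overline W+l_3z'$, we find
\[
\im(\overline WL)=\im(l_0\overline W)+(\im l_1)|W|^2+\im(l_2\overline W^{\,2})+z'\im(l_3\overline W).
\]
Therefore $l_0$, $\im l_1$, $l_2$ and $l_3$ are $O(\eps)$. The normalization forces $|\re l_1|\ge1/C$. Finally,
\[
\sum_j\re\bar\nu_jL(X_j)=\re l_1\sum_jt_j+O(\eps),\qquad\sum_jt_j\ge1/C ,
\]
so step 2 selects the positive multiple of $W$.
\end{proof}

\subsection{Fit of the phase}

We first show that the parameters in \eqref{eq:T} can be told apart. This is why $q$ depends on $\bar\zeta$ and not on $\zeta$.

\begin{lemma}\label{lem:inj}
The sampled operator $T$ is injective, and $\|T^+\|\le C$.
\end{lemma}

\begin{proof}
Suppose that $Tp$ vanishes on an open set. By analyticity it vanishes wherever $\zeta\ne0$. Write $\zeta=te^{i\theta}$. For fixed $\theta$ and $z$, the function $Tp$ is a Laurent polynomial in $t$ plus $\alpha\log t$. Hence $\alpha=0$.

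Write $q=\sum_lq_l(z)\bar\zeta^{\,l}$. The coefficient of $e^{-i(l+1)\theta}$ in $\im(q/\zeta)$ is $q_l(z)t^{l-1}/(2i)$. In the polynomial $\beta$, the same Fourier coefficient is $O(t^{l+1})$ as $t\to0$. Thus every $q_l$ vanishes, and then $\beta=0$.

For $L\in\mathfrak L$, the set $\{|X|<9/10,\ |\zeta|>1/2\}$ is open and nonempty. By compactness of $\mathfrak L$ and of $\{|p|=1\}$, the supremum of $|Tp|$ on this set is at least $c_*(k,M)>0$. Points within distance $1/10$ of the set lie in $\mathcal D$, where the gradient of $Tp$ is bounded. The sampling principle concludes the proof.
\end{proof}

Next we show that the model reproduces the data to order $k$.

\begin{lemma}\label{lem:model}
There are parameters $p^*=(q^*,\alpha^*,\beta^*)$ with $|p^*|\le C\eps$, and a smooth complex function $m_a$ on $B(a,H)$ with $\re m_a\ge1/C$ and $\|m_a\|_{C^2}\le C$, such that
\begin{align}
\big\|D^l\big(m_aw-H(\zeta+q^*)\big)\big\|&\le CH^{k-l}\quad\text{on }B(a,H),\quad l=0,1,2,\label{eq:prep}\\
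|d-\Theta(p^*)|&\le C(H^{k-1}+\mu/H).\label{eq:consist}
\end{align}
Derivatives are taken with respect to $x$.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the Taylor polynomial of $\lambda w$ at $a$, of degree $k-1$. Express it in the variables $Y=(H\zeta,H\bar\zeta,Hz)$, and regard these as three independent complex variables. Lemma~\ref{lem:axis} gives
\[
|\mathcal T-Y_1|\le C(\eps+t)\,t
\]
on the closed polydisc of radius $t$, for $H\le t\le1$. Fix $t_0$ such that the right-hand side is at most $t/10$ for $t\le t_0$ and small $\eps$.

We apply the Weierstrass preparation argument for $H\le t\le t_0$. By Rouch\'e's theorem, $\mathcal T$ has exactly one root $Y_1=-\tilde q(Y_2,Y_3)$ with $|Y_1|<t$. This root is holomorphic, and $|\tilde q|\le C(\eps+t)t$. The quotient $\mathcal T/(Y_1+\tilde q)$ is holomorphic. On $|Y_1|=t$ it differs from $1$ by at most $\min\{C(\eps+t),2/9\}$, and by the maximum principle the same holds inside. Hence
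\[
\mathcal T=(Y_1+\tilde q)\,e^{\gamma},\qquad|\gamma|\le C(\eps+t),
\]
and by uniqueness $\tilde q$ and $\gamma$ do not depend on $t$.

Taking $t=t_0$ bounds the derivatives of $\tilde q$ and $\gamma$ up to order $k$ near the origin. Taking $t=4H$ gives $|\tilde q|\le C\eps H$ and $|\gamma|\le C\eps$ on a polydisc that contains the window.

Let $Hq^*(\bar\zeta,z)$ be the Taylor polynomial of $\tilde q$ of degree $k-1$. Cauchy's estimates give $|q^*|\le C\eps$. With $m_a=\lambda e^{-\gamma}$, the Taylor remainders of $w$ and $\tilde q$ give \eqref{eq:prep}.

On $\mathcal D$ we have $|\zeta+q^*|\ge1/8$, so
\[
m_aw=H(\zeta+q^*)\big(1+O(H^{k-1})\big).
\]
Substitution in \eqref{eq:S} yields, modulo $2\pi$,
\begin{gather*}
S=\arg(\zeta+q^*)+A\log|\zeta+q^*|+B+O(H^{k-1}),\\
B=\im\gamma+A\big(\re\gamma+\log(H/\lambda)\big).
\end{gather*}
Let $\alpha^*$ and $\beta^*$ be the Taylor polynomials of $A$ and $B$ at $a$, of degree $k-1$, written in the variable $X$. We have $A(a)=O(h)$, $B(a)=O(\eps)$ and $\|B\|_{C^k}\le C\log(1/H)$. The coefficients of $\alpha^*$ and $\beta^*$ are therefore $O(\eps)$, and the remainders are $O(H^k\log(1/H))=O(H^{k-1})$.

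On $\mathcal D$ we also have $r\ge H/C$, so the data errors are $O(\mu/H)$. All the angles in \eqref{eq:consist} are $O(\eps)$, so no multiple of $2\pi$ intervenes. This proves \eqref{eq:consist}.
\end{proof}

\begin{lemma}\label{lem:local}
On $B(a,H)$ we have $Q_a=m_aw+e_a$, with $\|D^le_a\|\le CE/H^l$ for $l=0,1,2$.
\end{lemma}

\begin{proof}
Put $\eta=d-\Theta(p^*)$ and $\delta_m=p^m-p^*$. Since $T^+T$ is the identity, \eqref{eq:iter} becomes
\[
\delta_{m+1}=-T^+\big(\Theta(p^m)-\Theta(p^*)-T\delta_m\big)+T^+\eta .
\]
As $|\zeta|\ge1/4$ on $\mathcal D$, the map $\Theta$ is smooth near $0$, and $\|D\Theta(p)-T\|\le C|p|$. Hence
\[
|\delta_{m+1}|\le C(\eps+|\delta_m|)\,|\delta_m|+C|\eta| .
\]
Both $|\delta_0|$ and $|\eta|$ are $O(\eps)$. For small $\eps$, induction shows that all iterates are defined and that
\[
|\delta_m|\le(C\eps)^{m+1}+C|\eta| .
\]
Now
\[
\eps^k\le C\big(H^k\log^k(1/H)+(\mu/H)^k\big)\le C(H^{k-1}+\mu/H).
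\]
Thus $|\delta_{k-1}|\le CE/H$, and \eqref{eq:prep} gives the result.
\end{proof}

\subsection{Reconstruction of the lines}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The centers are separated, so each point lies in a bounded number of windows. By Lemma~\ref{lem:local}, $v=mw+e$ on $U$, where $m=\sum_a\varphi((x-a)/H)\,m_a$ and
\[
\re m\ge1/C,\qquad\|D^lm\|\le C/H^l,\qquad\|D^le\|\le CE/H^l\qquad(l\le2).
\]
Put $\tilde e=e/m$, so that $\|D^l\tilde e\|\le CE/H^l$, and consider $w_t=w+t\tilde e$ for $0\le t\le1$. Its zero set in $U$ is $\Gamma$ for $t=0$ and $\Gamma_h$ for $t=1$.

Every zero of $w_t$ satisfies $r\le M|w|\le CE$. Since $E/H$ is small, these zeros lie in a compact subset of $U$, on which
\[
\sigma(Dw_t)\ge1/M-CE/H\ge1/(2M).
\]
Let $\Phi_t$ be the flow of the $C^1$ vector field $-(Dw_t)^+\tilde e$, cut off outside a small neighbourhood of that compact set. Near the zeros, $w_t$ is constant along the flow. Therefore $\Phi_t$ carries $\Gamma$ onto the zero set of $w_t$, at speed at most $CE$. Lines are oriented by $\nabla\re w_t\times\nabla\im w_t$, and multiplication by $m$ does not change this direction on the zero set. This proves (i) and the position bound.

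Along a trajectory, $Dw_t$ changes by at most
\[
CE/H+C(1+E/H^2)E\le CE/H .
\]
Its smaller singular value stays bounded below. The unit tangent and $(Dw_t)^+$ therefore change by at most $CE/H$. Differentiating $w_t=0$ twice along a line gives the curvature vector
\begin{equation}\label{eq:kappa}
\kappa=-(Dw_t)^+D^2w_t[\tau,\tau].
\end{equation}
Since $w\in C^3$, we have $\|D^2w_1(y)-D^2w(x)\|\le CE/H^2$. This proves (ii).

By \eqref{eq:kappa}, $|\kappa|\le C(1+E/H^2)$ for all $t$. The first variation of the length $\ell_t$ of a closed line is $-\int\kappa\cdot\partial_t\Phi_t\,ds$. Hence
\[
|\ell_t'|\le CE(1+E/H^2)\,\ell_t ,
\]
and (iii) follows.

For (iv), sort vertices and barycenters into the Cartesian cubes, of which there are $O(h^{-3})=O(N)$. Marking faces takes one pass. A greedy choice of centers compares each barycenter with a bounded number of centers in nearby cubes. Each window contains a bounded number of nodes, so steps 2 and 3 cost $O(1)$ per center. An evaluation of $v$ involves a bounded number of polynomials.
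\end{proof}

\section{Vortex identification in 2D}\label{sec:2D}

On a triangular mesh, step 1 marks triangles, $L$ has six real coefficients, and $q$ depends on $\bar\zeta$ only. The proofs of Proposition~\ref{prop:hydro} and Theorem~\ref{thm:main} apply after deleting the coordinates $s$ and $z$. Under (H1) and (H2), the zeros of $v$ in $U$ are thus in bijection with the vortices. They have the same signs, and their positions are correct within $C(h^k+\mu)$.

The background density does not have to be computed or fitted. Its effect on the phase is contained in $w$ and $A$.

\section{Examples and benchmarks}\label{sec:ex}

\subsection{The straight vortex}

For the exact GP solution $u=f(r/\xi)e^{i\theta}$, we may take $w$ affine, $A=0$ and $\mu=0$. The residual in step 2 is then zero, so $L=\lambda W$, $d=0$ and $q=0$. Each local fit returns the line exactly, for every ratio $h/\xi$.

Suppose that this vortex crosses an edge of length $h$ at right angles, at one quarter of its length. The P1 interpolant vanishes on the edge at the fraction
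\[
\frac{f(h/4\xi)}{f(h/4\xi)+f(3h/4\xi)} ,
\]
which tends to $1/2$ as $h/\xi\to\infty$. This zero is then misplaced by about $h/4$. No linear scheme with a fixed stencil removes the first-order error.

\begin{proposition}\label{prop:linear}
Let $\phi_j$, $j\in\mathbb Z^3$, be continuous functions with locally finite supports and $\sum_j\phi_j=1$. Set $u_h(x)=\sum_j\phi_j(x/h)\,u(hj)$. There is $a\in\mathbb R^2$ with the following property. Let $u$ be the straight vortex parallel to the $x_3$-axis through $(ha,0)$. For every ratio $t=h/\xi$ outside a discrete set, there is $c(t)>0$, independent of $h$, such that $u_h$ has no zero within distance $c(t)h$ of $(ha,0)$.
\end{proposition}

\begin{proof}
Choose $a$ so that its distances $r_l$ to the points $l\in\mathbb Z^2$ are positive and distinct. Let $\theta_l$ be the angle of $l-a$, and put $c_l=\sum_{j_3}\phi_{(l,j_3)}(a,0)$. Only finitely many $c_l$ are nonzero, and their sum is one. We have
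\[
u_h(ha,0)=\sum_lc_le^{i\theta_l}f(r_lt).
\]

By elliptic regularity, the odd extension of $f$ is analytic on $\mathbb R$. It is bounded and not constant, so it has infinitely many nonzero Taylor coefficients at $0$. If the sum above vanished for all $t$, we would have $\sum_lc_le^{i\theta_l}r_l^m=0$ for infinitely many $m$. This is impossible, because the largest $r_l$ with $c_l\ne0$ dominates as $m\to\infty$.

The sum is thus nonzero outside a discrete set of $t$. For fixed $t$, the continuous function $X\mapsto u_h(hX)$ does not depend on $h$, and the claim follows.
\end{proof}

This covers Lagrange elements of any fixed degree on periodic meshes, and local spline reconstructions. Such schemes need $h=O(\delta)$ to guarantee a position error $\delta$ for all core sizes, that is, of order $\delta^{-3}$ vertices on a uniform mesh. For thin-core phases, Theorem~\ref{thm:main} needs only $O(\delta^{-3/k})$.

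\subsection{Kelvin waves and vortex lattices}

A Kelvin wave is commonly imprinted by centering a radial profile at $x_1+ix_2=c(x_3)$ in each horizontal plane, as in the benchmarks of \citet{Kalt}. Its phase is that of $w=x_1+ix_2-c(x_3)$, with $A=0$. A vortex lattice in the lowest Landau level is a Gaussian times a polynomial in $x_1+ix_2$, and we may take that polynomial as $w$.

In both cases $\mu=0$. Lemma~\ref{lem:local} uses the hypotheses only near the window, so it applies to these fields away from the boundary. For smooth $c$ and simple zeros, it gives order $k$, independently of the core profile and of the decay of the density.

\subsection{Optimality of the rates}

Take a Cartesian mesh of the periodic box with spacing $1/m$, so that $h$ is of order $1/m$. Define
\[
y_0(t)=\sin2\pi t,\qquad y_1(t)=m^{-k}\sin(2\pi t)\,(1-\cos2\pi mt),
\]
and
\[
w_0=\sin2\pi\big(x_1-y_0(x_3)\big)+i\sin2\pi x_2 .
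\]
Let $w_1$ be obtained by replacing $y_0$ with $y_0+y_1$. Both fields satisfy (H1) with $A=0$ and $M$ independent of $m$. They agree at every vertex, so no algorithm can distinguish them, even when given their moduli.

At equal heights, their lines differ in the supremum norm by amounts of order $h^k$ in position, $h^{k-1}$ in tangent and $h^{k-2}$ in curvature. By convexity and integration by parts, their lengths differ by at least
\[
\int_0^1\frac{y_0'\,y_1'}{(1+y_0'^2)^{1/2}}\,dt=\int_0^1\frac{4\pi^2y_0\,y_1}{(1+y_0'^2)^{3/2}}\,dt\ge c\,h^k .
\]
The four rates of Theorem~\ref{thm:main} for $\mu=0$ are therefore optimal on the class (H1).

The term $\mu$ in the position error is also necessary. Translating $w_0$ by a distance $c\mu$ changes the phase factor by at most $Cc\mu/r$, which (H2) allows for small $c$.

\section{Description of the algorithm}\label{sec:desc}

\paragraph{Input parameters.} The algorithm needs the mesh, the nodal phases, the order $k$ and the window ratio $R$. It does not need $\xi$, the trapping potential or the core profile. Since $h$ is only an upper bound for the element size, a larger value may be supplied. This reduces the effect of phase errors on tangents and curvatures.

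\paragraph{Local problems.} In 3D, step 3 has $k(k+1)+2\binom{k+2}{3}$ real unknowns: $32$ for $k=3$ and $60$ for $k=4$. The matrix $T$ is factored once per window, and the windows are independent. No phase unwrapping is needed.

\paragraph{Outputs.} The lines are returned as the regular zero set of the explicit function $v$. They can be sampled with a curve-following routine such as that of \citet{Villois}, at bounded cost per evaluation. The tangent is the direction of $\nabla\re v\times\nabla\im v$. The curvature is given by \eqref{eq:kappa} with $v$ in place of $w_t$. No smoothing is applied.

\section{Summary and conclusions}\label{sec:concl}

The precision of vortex identification need not be limited by the resolution of the core. The phase of a thin vortex has the form $\arg w+A\log|w|$ with regular $w$ and $A$, and small least-squares problems recover the zero set of $w$ from nodal phases. The method keeps the linear cost and the general meshes of the P1 algorithm of \citet{Kalt}. It raises the order that is uniform in $\xi$ from one to any prescribed $k$, which is optimal, and it guarantees the link type and the convergence of the curvature.

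The results have limits. Vortices must be singly quantized, and the constants deteriorate as lines approach a reconnection or the boundary. For GP solutions of finite core size, uniformity in $\xi$ is conditional on \eqref{eq:core}. The constant $R_0$ comes from a compactness argument, and numerical work is needed to choose the window in practice. Experimental images, which carry no phase, are not covered.

\end{document}
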